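\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\rhat}{\widehat r}

\title{A short proof of the size Ramsey formula\\ for two stars versus a star forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following recent theorem of C.~You: if
$a\ge b\ge1$ and $n_1\ge\cdots\ge n_q\ge1$, then
\[
\rhat\Bigl(K_{1,a}\sqcup K_{1,b},\bigsqcup_{i=1}^{q}K_{1,n_i}\Bigr)
=(a+n_1-1)+\sum_{i=1}^{q-1}\max\{a+n_{i+1}-1,\,b+n_i-1\}+(b+n_q-1).
\]
This is the two-component case of a conjecture of Burr, Erd\H{o}s, Faudree,
Rousseau and Schelp (Erd\H{o}s Problem~\#561). We remove maximum matchings
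one after another and compare their sizes with the partition conjugate to the
summands above. The proof is self-contained. It needs no induction on the
forests, and it uses neither Vizing's theorem nor Lov\'asz's factor theorem.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. The notation $G\to(F,H)$ means that,
however the edges of $G$ are colored red and blue, there is a red $F$ or a
blue $H$. The least number of edges of such a graph $G$ is the \emph{size
Ramsey number} $\rhat(F,H)$, first studied by Erd\H{o}s, Faudree, Rousseau and
Schelp~\cite{EFRS}. A survey of the subject is given in~\cite{FS}.

For star forests, the exact value is predicted by a conjecture from 1978.

\begin{conjecture}[Burr, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{BEFRS};
Erd\H{o}s Problem~\#561]\label{conj}
If $m_1\ge\cdots\ge m_t\ge1$ and $n_1\ge\cdots\ge n_q\ge1$ are integers, then
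\[
\rhat\Bigl(\bigsqcup_{i=1}^{t}K_{1,m_i},\bigsqcup_{j=1}^{q}K_{1,n_j}\Bigr)
=\sum_{k=1}^{t+q-1}\ell_k,
\qquad\text{where}\quad
\ell_k=\max_{i+j=k+1}(m_i+n_j-1).
\]
\end{conjecture}

Its proposers settled the case in which the stars within each forest have
equal size. Gy\H{o}ri and Schelp~\cite{GS} confirmed it whenever
$\binom{\ell_k}{2}>\sum_{i\ge k}\ell_i$ for all $k$. Davoodi, Javadi,
Kamranian and Raeisi~\cite{DJKR} obtained several more cases. These include
the case where every star has odd size and, for $n_q\ge2$, the cases $t=1$
and $t=2$ with $m_1=m_2$. Recently You~\cite{You} proved the whole case $t=2$.

\begin{theorem}[You~\cite{You}]\label{thm:main}
For all integers $q\ge1$, $a\ge b\ge1$ and $n_1\ge\cdots\ge n_q\ge1$,
\begin{equation}\label{eq:main}
\begin{split}
\rhat\Bigl(K_{1,a}\sqcup K_{1,b},\bigsqcup_{i=1}^{q}K_{1,n_i}\Bigr)
={}&(a+n_1-1)+\sum_{i=1}^{q-1}\max\{a+n_{i+1}-1,\,b+n_i-1\}\\
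&+(b+n_q-1).
\end{split}
\end{equation}
\end{theorem}

You's proof is a lexicographic induction on three parameters. Deleting a
matching shrinks the stars of one forest, and this reduction ends at
$b=n_q=1$, where either forest would lose a component. That case is then
settled by a structural study of a counterexample, which relies on Vizing's
theorem and on Lov\'asz's $(g,f)$-factor theorem.

We show that this study can be avoided by continuing to delete maximum
matchings and discarding the stars of the second forest as they are used up.
If, for every $d\ge0$, the $(d+1)$st matching has at least as many edges as
there are summands $\ell_k>d$, then the lower bound follows by addition. At
the first failure, what remains of the graph is a Ramsey graph for a smaller
pair of forests and has the least possible matching number. The edges of such
a graph can be counted directly.

Two ingredients come from earlier work. Deleting a maximum matching is the
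device of Davoodi et al.~\cite{DJKR} for $t=1$, and it is used in both colors
in~\cite{You}. The direct count, Lemma~\ref{lem:small} below, is You's
component argument \cite[Lemma~2.4 and Claims~3.3 and~3.4]{You}. We prove it in
full, treating $b=1$ and $b\ge2$ together. Our contribution is the stopping
argument of Section~3, which reduces the entire lower bound to that count.

Section~2 contains three short lemmas, Section~3 the proof of
Theorem~\ref{thm:main}, and Section~4 a remark on forests with more
components.

\section{Preliminary results}

We denote by $e(G)$ the number of edges of $G$ and by $\nu(G)$ its matching
number. From now on
\[
F=K_{1,a}\sqcup K_{1,b},\qquad H=\bigsqcup_{i=1}^{q}K_{1,n_i},
\]
with parameters as in Theorem~\ref{thm:main}. The right side of
\eqref{eq:main} is $L(F,H)=\ell_1+\cdots+\ell_{q+1}$, where
\[
\ell_1=a+n_1-1,\qquad
\ell_{i+1}=\max\{a+n_{i+1},\,b+n_i\}-1\quad(1\le i<q),\qquad
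\ell_{q+1}=b+n_q-1.
\]
This sequence is non-increasing, because $\ell_{i+1}\le a+n_i-1\le\ell_i$ for
$1\le i\le q$.

The first lemma is classical. We recall its usual proof for completeness.

\begin{lemma}[Gallai; see~\cite{LP}]\label{lem:gallai}
If $C$ is a connected graph and $\nu(C-v)=\nu(C)$ for every vertex $v$, then
$|V(C)|=2\nu(C)+1$.
\end{lemma}

\begin{proof}
By hypothesis, each vertex is missed by some maximum matching. Suppose that a
maximum matching $M$ misses two vertices $u,v$, and choose $M,u,v$ with the
distance from $u$ to $v$ least. As $u$ and $v$ are not adjacent, a shortest
path between them has an inner vertex $w$, which $M$ covers by minimality. Let
$N$ be a maximum matching missing $w$. The component of $w$ in $M\triangle N$
is a path of even length with end $w$. Switching $M$ along this path gives a
maximum matching that misses $w$ and at least one of $u,v$, contrary to
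minimality.
\end{proof}

The second lemma records what survives the deletion of $d$ matchings.

\begin{lemma}\label{lem:delete}
Suppose that $G\to(F,H)$, and that $G'$ arises from $G$ by deleting the edges
of $d$ edge-disjoint matchings. Let $1\le p\le q$.
\begin{enumerate}
\item[\rm(i)] If $d<a+n_p-1$, then $\nu(G')\ge p$.
\item[\rm(ii)] If $d=x+y$ with $0\le x<b$ and $0\le y<n_p$, then
\[
G'\to\Bigl(K_{1,a-x}\sqcup K_{1,b-x},\ \bigsqcup_{i=1}^{p}K_{1,n_i-y}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $d=x+y$ with $0\le x<a$ and $0\le y<n_p$. Color $x$ of the
matchings red and the rest of $G$ blue. There is no red $K_{1,a}$, so there is
a blue $H$. Each of its $p$ largest stars has at most $y<n_p$ edges in the
deleted matchings, and hence has an edge in $G'$.

For (ii), extend a given coloring of $G'$ to $G$ by making $x$ of the
matchings red and the other $y$ blue. This produces a red $F$ or a blue $H$.
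On returning to $G'$, a red star loses at most $x$ edges and a blue star loses
at most $y$.
\end{proof}

The third lemma is the lower bound for graphs whose matching number is no
larger than that of $H$.

\begin{lemma}\label{lem:small}
If $G\to(F,H)$ and $\nu(G)\le q$, then $e(G)\ge L(F,H)$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices. Coloring the edges at one
vertex red and all others blue creates no red $F$. Therefore
\begin{equation}\label{eq:minus-v}
G-v\ \text{contains a copy of $H$ for every }v\in V(G).
\end{equation}
If $a=1$, then $L(F,H)=n_1+e(H)$, and it suffices to apply \eqref{eq:minus-v}
to a vertex of degree at least $n_1$. So let $a\ge2$.

By \eqref{eq:minus-v}, $\nu(G-v)=\nu(G)=q$ for all $v$. Let $C_1,\ldots,C_s$
be the components of $G$ and put $r_j=\nu(C_j)\ge1$, so that $\sum_jr_j=q$.
Deleting a vertex lowers no $r_j$, so Lemma~\ref{lem:gallai} gives
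$|V(C_j)|=2r_j+1$.

We first count edges. Given $X\subseteq V(C_j)$ with $|X|<r_j$, color $C_j-X$
red and the rest of $G$ blue. A blue matching has at most $|X|+(q-r_j)<q$
edges, so there is no blue $H$, and $C_j-X$ contains $F$. We can therefore
delete $r_j-1$ vertices from $C_j$ in turn, each of degree at least $a$ when
deleted, and still retain $a+b$ edges. Thus $e(C_j)\ge ar_j+b$, and
\begin{equation}\label{eq:edges}
e(G)\ge aq+bs.
\end{equation}

We next count vertices. Put $z_i=n_i-1$. A copy of $H$ has at most $r_j$ stars
in each $C_j$, and hence exactly $r_j$. Since $|V(C_j)|=2r_j+1$, no star has
more than three vertices, so $z_i\in\{0,1\}$. Moreover, $|V(G)|=2q+s$ and
$|V(H)|=2q+\sum_iz_i$, so \eqref{eq:minus-v} gives $\sum_iz_i\le s-1<q$. In
particular, $z_q=0$. It follows that $\ell_1=a+z_1$ and $\ell_{q+1}=b$, while
\[
\ell_{i+1}=\max\{a+z_{i+1},\,b+z_i\}\le a+z_{i+1}+(b-1)z_i\qquad(1\le i<q).
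\]
The last inequality uses $a\ge b$ when $z_i=0$, and $a\ge2$ when $z_i=1$.
Summing and applying \eqref{eq:edges}, we get
\[
L(F,H)\le aq+b+b\sum_{i=1}^{q}z_i\le aq+bs\le e(G).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound comes from the well-known construction (see~\cite{DJKR}). Take
disjoint stars $S_1,\ldots,S_{q+1}$ with $e(S_k)=\ell_k$, and color their
edges with no red $F$. Let $j$ be the first index for which $S_j$ has at least
$a$ red edges, or $j=q+1$ if there is none. For $k<j$, the star $S_k$ has at
least $\ell_k-(a-1)\ge n_k$ blue edges. For $k>j$, it has fewer than $b$ red
edges, and so at least $\ell_k-(b-1)\ge n_{k-1}$ blue edges. These $q$ stars
contain a blue $H$.

For the lower bound, let $G\to(F,H)$. Set $G_0=G$, and obtain $G_{d+1}$ from
$G_d$ by deleting the edges of a maximum matching. Put
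\[
c_d=|\{k:\ell_k>d\}|\qquad(d\ge0).
\]
Let $d$ be the least index with $\nu(G_d)<c_d$. If there is no such index,
then $e(G)=\sum_{j\ge0}\nu(G_j)\ge\sum_{j\ge0}c_j=L(F,H)$ and we are done.
Otherwise the choice of $d$ gives
\begin{equation}\label{eq:removed}
e(G)-e(G_d)=\sum_{j<d}\nu(G_j)\ge\sum_{j<d}c_j=\sum_{k=1}^{q+1}\min\{\ell_k,d\}.
\end{equation}
Put $p=c_d-1$. Then $\nu(G_d)\le p\le q$, and $\ell_k>d$ exactly when
$k\le p+1$.

\begin{claim}\label{clm:last}
We have $p\ge1$ and $\ell_{p+1}=b+n_p-1$.
\end{claim}

\begin{proof}
For $p=q$ this holds by definition. If $p<q$, then
Lemma~\ref{lem:delete}(i), applied with $p+1$ in place of $p$, shows that
\[
a+n_{p+1}-1\le d<\ell_{p+1}.
\]
This excludes $p=0$, and it forces the maximum defining $\ell_{p+1}$ to be
attained at its second entry.
\end{proof}

By the claim, $d<b+n_p-1$, so we can write $d=x+y$ with $0\le x<b$ and
$0\le y<n_p$. Lemma~\ref{lem:delete}(ii) gives $G_d\to(F',H')$, where
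\[
F'=K_{1,a-x}\sqcup K_{1,b-x},\qquad H'=\bigsqcup_{i=1}^{p}K_{1,n_i-y}.
\]
The summands of $L(F',H')$ are $\ell_1-d,\ldots,\ell_{p+1}-d$; for the last
one we use Claim~\ref{clm:last} again. Since $H'$ has $p$ components and
$\nu(G_d)\le p$, Lemma~\ref{lem:small} applies to $G_d$ and the pair
$(F',H')$. It yields
\begin{equation}\label{eq:left}
e(G_d)\ge\sum_{k=1}^{p+1}(\ell_k-d)=\sum_{k=1}^{q+1}\max\{\ell_k-d,0\}.
\end{equation}
Adding \eqref{eq:removed} and \eqref{eq:left} gives
$e(G)\ge\sum_{k=1}^{q+1}\ell_k=L(F,H)$.
\end{proof}

\section{Concluding remarks}

The inequality $\nu(G_d)\ge c_d$ can indeed fail: we have
$C_5\to(2K_2,2K_2)$, while $\nu(C_5)=2$ and $c_0=3$. When $F$ has two
components, Lemma~\ref{lem:delete}(i) limits the shortfall to one, and a
shortfall makes Gallai's lemma applicable. With more components the shortfall
can be arbitrarily large. By a theorem of Cockayne and Lorimer~\cite{CL},
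$K_{3t-1}\to(tK_2,tK_2)$; here the matching number is
$\lfloor(3t-1)/2\rfloor$ and the conjectured formula has $2t-1$ summands. Our
argument therefore does not settle Conjecture~\ref{conj} when both forests
have three or more components.

\bigskip\noindent
\textbf{Declaration on the use of AI.}
This note was written by an AI model, which also found the argument of
Section~3 for the lower bound.

\end{document}
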